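\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\par\noindent{\it Proof.\ \ }}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\par\vskip12pt}
\newcommand\Aut{{\sf Aut}}
\newcommand\Out{{\sf Out}}
\newcommand\Sym{{\sf Sym}}
\newcommand\Alt{{\sf Alt}}
\newcommand\GF{{\sf GF}}
\newcommand\GL{{\sf GL}}
\newcommand\SL{{\sf SL}}
\newcommand\PSL{{\sf PSL}}
\newcommand\Sp{{\sf Sp}}
\newcommand\Rad{{\sf Rad}}
\newcommand\Cos{{\sf Cos}}
\newcommand\C{{\bf C}}
\newcommand\Ga{\Gamma}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{The order of a $2$-arc transitive graph of given valency and girth}
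\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $g$, the smallest $d$-regular graph of girth at least $g$ has order polynomial in $d$. This remains true for arc-transitive graphs, but we show that it fails for $2$-arc transitive graphs. For each fixed $g\geq 89$ and almost all $d$, the smallest such graph has $2^{\Theta(d^2)}$ vertices. We also prove that every $2$-arc transitive graph of girth $g\geq 9$ with local action $L$ has at least $|L|^{cg}$ vertices, for an absolute constant $c>0$. Finally, for almost all $d$ there are only finitely many $2$-arc transitive Ramanujan graphs of valency $d$.
\end{abstract}

\section{Introduction}

Girth and $s$-arc transitivity have been studied together since Tutte's work on cubic cages \cite{Tutte}. By the Moore bound, a graph of valency $d\geq 3$ and girth $g$ has at least $(d-1)^{\lfloor (g-1)/2\rfloor}$ vertices, and Erd\H{o}s and Sachs \cite{ES} showed that $d^{O(g)}$ vertices suffice. Many of the smallest known examples are highly symmetric (see \cite{EJ}). For instance, the sextet graphs of Biggs and Hoare \cite{BH} are $4$-arc transitive, and Weiss \cite{WeissGirth} proved that infinitely many of them have order $O(2^{3g/4})$.

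Devillers, Giudici, Li and Praeger \cite{DGLP} constructed a family of biquasiprimitive $2$-arc transitive cubic graphs and asked whether their girth is unbounded. It is (Remark~\ref{rem:source}). This paper treats the general problem behind that question: how large must a $2$-arc transitive graph be if it has large girth? Arc-transitivity alone does not change the answer $d^{\Theta(g)}$ (Proposition~\ref{prop:one}), but $2$-arc transitivity does.

If $\Ga$ is $(G,2)$-arc transitive then the \emph{local action} $G_v^{\Ga(v)}$, induced by a vertex stabiliser on the neighbours of that vertex, is $2$-transitive. Our main result concerns the alternating and symmetric groups, which for most valencies are the only possibilities.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\Ga$ be a connected $(G,2)$-arc transitive graph of order $n$, valency $d\geq 9$ and girth $g$, with local action $\Alt(d)$ or $\Sym(d)$.
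\begin{itemize}
\item[(a)] If $g\geq 89$ then $n\geq 2^{cd^2}$.
\item[(b)] If $g\geq 9$ then $n\geq \big((d-3)!\big)^{\lfloor (g-5)/4\rfloor}$.
\end{itemize}
Conversely, for all $d,g\geq 3$, each of these local actions that is $2$-transitive occurs for a connected $2$-arc transitive graph of girth at least $g$ and order at most $2^{d^2(g-1)}$.
\end{theorem}

Some condition on the girth is needed, since the odd graph of valency $d$ has local action $\Sym(d)$, girth $6$ and fewer than $4^d$ vertices. We have not tried to optimise the number $89$. Write $n_2(d,g)$ for the least order of a connected $2$-arc transitive graph of valency $d$ and girth at least $g$.

\begin{corollary}\label{cor:main}
There are a constant $c>0$ and a set $\mathcal D$ of positive integers of density $1$ such that, for all $d\in\mathcal D$ and $g\geq 89$,
\[
c\,\max\{d^2,\ g\,d\log_2 d\}\ \leq\ \log_2 n_2(d,g)\ \leq\ g\,d^2.
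\]
In particular $n_2(d,g)=2^{\Theta(d^2)}$ for each fixed $g\geq 89$, as $d\to\infty$ in $\mathcal D$.
\end{corollary}

For an arbitrary local action, the valency in the Moore bound may be replaced by the order of the local action, at the cost of a constant factor in the exponent.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that every connected $(G,2)$-arc transitive graph of valency at least $3$ and girth $g\geq 9$, with local action $L$, has at least $|L|^{cg}$ vertices.
\end{theorem}

There is a similar obstruction to expansion, with no condition on the girth. The second largest eigenvalue $\lambda_2$ of a Ramanujan graph of valency $d$ is at most $2\sqrt{d-1}$. There are infinitely many Ramanujan graphs of each valency $d\geq 3$ \cite{MSS}, and arc-transitive families are known for certain valencies \cite{KaLu}.

\begin{theorem}\label{thm:spectral}
Let $d\geq 9$ and $\varepsilon>0$. All but finitely many connected $(G,2)$-arc transitive graphs with local action $\Alt(d)$ or $\Sym(d)$ satisfy $\lambda_2\geq d-3-\varepsilon$. Hence, for each $d\in\mathcal D$, only finitely many $2$-arc transitive graphs of valency $d$ are Ramanujan.
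\end{theorem}

For general graphs the known improvements on the Moore bound are additive terms of lower order; see \cite{EJ} and, for recent progress, \cite{Garbe}. We know of no earlier lower bound for $2$-arc transitive graphs of fixed girth that is superpolynomial in the valency. The closest work is that of Lehner, Poto\v{c}nik and Spiga \cite{LPS}, who used centralisers to show that an automorphism of a large $2$-arc transitive graph fixes a small proportion of the vertices. In Section~\ref{sec:chains} we use the girth to gain an exponential factor at each step of a long chain of centralisers. This gives Theorems~\ref{thm:main}(b) and~\ref{thm:general}.

The sharp bound in Theorem~\ref{thm:main}(a) needs a different argument, given in Section~\ref{sec:small}. In a group of order less than $2^{d^2/100}$, a subgroup $\Alt(d)$ can act on the relevant sections essentially only by permuting coordinates. We show that this forces a relation of bounded length, and hence a short cycle. The proofs depend on the classification of finite simple groups.

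Theorem~\ref{thm:main} gives the order of growth of $\log n$ in $d$ for fixed $g$, and in $g$ for fixed $d$. It does not give the joint dependence.

\begin{question}
Is $\log n\geq c\,g\,d^2$ for all graphs in Theorem~{\rm\ref{thm:main}} of sufficiently large girth?
\end{question}

\section{Preliminary definitions and results}\label{sec:prelim}

Graphs are finite and simple, groups are finite, and permutations act on the right. An \emph{$s$-arc} is a walk $(v_0,\dots,v_s)$ with $v_{i-1}\neq v_{i+1}$ for $0<i<s$. For $G\leqslant\Aut(\Ga)$, the graph $\Ga$ is \emph{$(G,s)$-arc transitive} if $G$ is transitive on its $s$-arcs. The kernel of $G_v$ on the neighbourhood $\Ga(v)$ is denoted by $G_v^{[1]}$, and $G_{uv}^{[1]}=G_u^{[1]}\cap G_v^{[1]}$ for an edge $\{u,v\}$. We write $H^\infty$ for the last term of the derived series of a group $H$, and $\Rad(H)$ for its soluble radical. We use the fact that the outer automorphism group of a finite simple group is soluble, together with the following results.

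\begin{theorem}[Weiss \cite{Weiss}]\label{thm:weiss}
Let $\Ga$ be a connected $(G,2)$-arc transitive graph of valency at least $3$, with an edge $\{u,v\}$. If $G_{uv}^{[1]}\neq 1$, then $G_{uv}^{[1]}$ is a $p$-group, and the local action has a normal subgroup $\PSL(m,q)$ acting on the points of a projective space, with $q$ a power of the prime $p$.
\end{theorem}

\begin{theorem}[Lehner, Poto\v{c}nik and Spiga \cite{LPS}]\label{thm:fixity}
Let $d\geq 3$ and $\alpha>0$. Only finitely many connected $2$-arc transitive graphs of valency $d$ have a nontrivial automorphism fixing a proportion at least $\alpha$ of the vertices.
\end{theorem}

\begin{lemma}\label{lem:facts}
The following hold for all sufficiently large $d$.
\begin{itemize}
\item[(a)] A transitive action of $\Alt(d)$ of degree less than $\binom d2$ is trivial or natural.
\item[(b)] An irreducible module for $\Alt(d)$ over $\GF(p)$ of dimension at most $d^2/5$ is trivial or is the fully deleted permutation module.
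\item[(c)] A simple group of order less than $2^{d^2/100}$ that contains $\Alt(\lfloor d/4\rfloor)$ is alternating.
\end{itemize}
\end{lemma}
\proof
Part (a) follows from \cite[Theorem 5.2A]{DM}. James \cite[Theorem 7]{James} (see also \cite{Muller}) proved that, for large $d$, the irreducible modules for $\Sym(d)$ of dimension less than $(d^2-5d+2)/2$ are the trivial and fully deleted modules and their twists by the sign. Part (b) follows by Clifford theory.

For $k\geq 9$, a faithful projective representation of $\Alt(k)$ has degree at least $k-2$ \cite[Proposition 5.3.7]{KL}. So for large $d$, a non-alternating simple group containing $\Alt(\lfloor d/4\rfloor)$ is classical of dimension $m\geq d/4-3$. Its order is at least $2^{m^2/3}>2^{d^2/100}$, proving (c).
\qed

\section{Two families of graphs}\label{sec:examples}

Both constructions in this section follow the familiar method of reducing a matrix representation of a free product, which goes back to Margulis \cite{Margulis}. The first is a version of the reflection representation of a Coxeter group.

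\begin{construction}\label{cons}{\rm
Let $d,g\geq 3$ and $R=\GF(2)[x]/(x^g)$. Let $E_i$ be the $d\times d$ matrix whose $(i,j)$-entry is $1$ for each $j\neq i$ and whose other entries are $0$. Put $s_i=I+xE_i$. Since $E_i^2=0$, each $s_i$ is an involution in $\GL(d,R)$. Let $\Sigma(d,g)$ be the Cayley graph of $P=\la s_1,\dots,s_d\ra$ with respect to $\{s_1,\dots,s_d\}$.
}\end{construction}

\begin{proposition}\label{prop:two}
The graph $\Sigma(d,g)$ is connected, and has valency $d$, girth at least $g$ and order at most $2^{d^2(g-1)}$. For each $2$-transitive $L\leqslant\Sym(d)$, it is $(P\rtimes L,2)$-arc transitive with local action $L$.
\end{proposition}
\proof
If $i\neq j$ then $E_iE_j$ has the same nonzero row as $E_j$, placed in position $i$. Hence $E_{i_1}\cdots E_{i_\ell}\neq0$ whenever consecutive indices are distinct. For $1\leq\ell<g$ this matrix is the coefficient of $x^\ell$ in $s_{i_1}\cdots s_{i_\ell}$, so the girth is at least $g$. Every element of $P$ is congruent to $I$ modulo $x$, which bounds $|P|$. Finally, conjugation by permutation matrices permutes the $s_i$ naturally.
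\qed

\begin{proposition}\label{prop:one}
There is an absolute constant $C$ such that, for all $d,g\geq 3$, some connected arc-transitive graph of valency $d$ and girth at least $g$ has at most $d^{Cg}$ vertices.
\end{proposition}
\proof
By Linnik's theorem there is a prime $p\equiv1\pmod d$ with $p\leq d^{C/4}$. Choose $a\in\GL(2,p)$ with eigenvalues $1$ and $\zeta$, where $\zeta$ has order $d$, such that $(1,0)^T$ is not an eigenvector. Then every nonidentity element of $A=\la a\ra$ has nonzero $(2,1)$-entry. Let $s$ be the involution $\left(\begin{smallmatrix}1&x\\0&-1\end{smallmatrix}\right)$ over $\GF(p)[x]/(x^g)$.

If $1\leq\ell<g$ and $a_1,\dots,a_{\ell-1}\in A\setminus\{1\}$, then $sa_1s\cdots a_{\ell-1}s$ has a nonzero coefficient of $x^\ell$, and so is not in $A$. Thus the coset graph $\Cos(\la a,s\ra,A,AsA)$ has valency $d$ and girth at least $g$. It is connected and arc-transitive, and has at most $p^{4g}$ vertices.
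\qed

\section{Chains of centralisers}\label{sec:chains}

The result of this section applies to any group of automorphisms of any graph.

\begin{proposition}\label{prop:chain}
Let $\Ga$ be a graph of order $n$ and girth $g\geq5$, with an edge $\{u,v\}$, and let $G\leqslant\Aut(\Ga)$. Let $t_1,\dots,t_J\in G_{uv}$, and put $H_0=G$ and $H_j=\C_G(t_1,\dots,t_j)$. Suppose that, for $0\leq j<J$, each of the two orbits
\[
u^{(H_j)_v}\subseteq\Ga(v)\qquad\mbox{and}\qquad v^{(H_j)_u}\subseteq\Ga(u)
\]
has size at least $k_j\geq 2$ and contains a vertex moved by $t_{j+1}$. Then
\[
n\geq\prod_{j=0}^{J-1}(k_j-1)^{\lfloor (g-5)/4\rfloor}.
\]
\end{proposition}
\proof
Let $s=\lfloor(g-1)/4\rfloor$ and $\nu_j=\min\{|u^{H_j}|,|v^{H_j}|\}$. It suffices to show that $\nu_j\geq(k_j-1)^{s-1}\nu_{j+1}$ for $0\leq j<J$. Put $t=t_{j+1}$, and let $\Sigma$ be the subgraph formed by the images of $\{u,v\}$ under $H_j$. Every vertex of $\Sigma$ has valency at least $k_j$.

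Choose $w\in u^{(H_j)_v}$ moved by $t$. For each $x\in v^{H_{j+1}}$, choose $h\in H_{j+1}$ with $v^h=x$ and put $x'=w^h$. Then $\{x,x'\}$ is an edge of $\Sigma$. As $h$ commutes with $t$, the element $t$ fixes $x$ and moves $x'$. There are at least $(k_j-1)^{s-1}|v^{H_{j+1}}|$ $s$-arcs of $\Sigma$ that begin with one of the arcs $(x,x')$. We claim that their last vertices are distinct.

Suppose that two of them, $(x_0,\dots,x_s)$ and $(y_0,\dots,y_s)$, are distinct and have $x_s=y_s$. Take $i$ minimal with $(x_i,\dots,x_s)=(y_i,\dots,y_s)$. Then $i\geq1$, and $(x_0,\dots,x_i,y_{i-1},\dots,y_0)$ is a $2i$-arc. The element $t$ fixes both ends of this $2i$-arc but moves $x_1$. So there are two distinct $2i$-arcs with the same ends, and $\Ga$ has a cycle of length at most $4i\leq4s<g$. This contradiction proves the claim.

The last vertices all lie in $v^{H_j}$ if $s$ is even, and in $u^{H_j}$ if $s$ is odd. So that orbit has size at least $(k_j-1)^{s-1}\nu_{j+1}$. Interchanging $u$ and $v$ gives the same bound for the other orbit.
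\qed

\section{Alternating and symmetric local action}\label{sec:alt}

Throughout this section and the next, $\Ga$ is a connected $(G,2)$-arc transitive graph of order $n$, valency $d\geq9$ and girth $g$, with local action $\Alt(d)$ or $\Sym(d)$. We fix an edge $\{u,v\}$ and put $\Delta=\{1,\dots,d-1\}$. The following description of the stabilisers is well known (compare \cite{GLST}).

\begin{lemma}\label{lem:types}
We have $|G_v|\leq d!\,(d-1)!$. Each vertex stabiliser $G_y$ has a normal subgroup $X_y\cong\Alt(d)$ acting naturally on $\Ga(y)$, and one of the following holds.
\begin{itemize}
\item[(I)] $(X_u)_v=(X_v)_u\cong\Alt(d-1)$.
\item[(II)] For each vertex $y$, the group $Z_y=(G_y^{[1]})'$ is isomorphic to $\Alt(d-1)$, centralises $X_y$, and equals $(X_z)_y$ for every $z\in\Ga(y)$.
\end{itemize}
\end{lemma}
\proof
By Theorem~\ref{thm:weiss}, $G_{uv}^{[1]}=1$. So $G_v^{[1]}$ is isomorphic to a normal subgroup of $G_{uv}^{\Ga(u)}$, and is therefore trivial, $\Alt(d-1)$ or $\Sym(d-1)$. This bounds $|G_v|$. If $G_v^{[1]}=1$, put $X_y=G_y'$. Then $(X_u)_v=G_{uv}'=(X_v)_u$, and (I) holds.

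Suppose that $G_v^{[1]}\neq1$, and let $C=\C_{G_v}(Z_v)$. Then $C\cap G_v^{[1]}=1$, so $C$ embeds as a normal subgroup of the local action. The groups $G_u^{[1]}$ and $G_v^{[1]}$ are normal in $G_{uv}$ and meet trivially, so $Z_u\leqslant C$. Hence $X_v=C'$ is isomorphic to $\Alt(d)$ and contains $Z_u$, and comparing orders gives $Z_u=(X_v)_u$. Now (II) follows by arc-transitivity.
\qed

Every automorphism of $\Alt(d-1)$ is induced by $\Sym(d-1)$. So in case (I) we may label both $\Ga(v)\setminus\{u\}$ and $\Ga(u)\setminus\{v\}$ by $\Delta$, in such a way that $(X_v)_u$ acts in the same way on both. In case (II), label these two sets by $\Delta$ arbitrarily.

\begin{lemma}\label{lem:cycles}
There are elements $t_1,\dots,t_{d-4}\in G_{uv}$ such that $t_j$ induces the $3$-cycle $(1,2,j+2)$ on both $\Ga(u)$ and $\Ga(v)$. They can be chosen so that, for $y\in\{u,v\}$, the centraliser of $t_1,\dots,t_j$ in $G_y$ induces on $\Ga(y)$ a group containing $\Alt(\Ga(y)\setminus\{1,\dots,j+2\})$.
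\end{lemma}
\proof
In case (I), let $t_j$ be the relevant $3$-cycle in $(X_v)_u$. In case (II), let $t_j$ be the product of the relevant $3$-cycles in $Z_u$ and in $Z_v$. In both cases the subgroup of $X_y$ fixing $1,\dots,j+2$ centralises $t_1,\dots,t_j$. In case (II) this uses the fact that $X_y$ centralises $Z_y$.
\qed

\begin{proposition}\label{prop:factorial}
If $g\geq 9$ then $n\geq\big((d-3)!\big)^{\lfloor(g-5)/4\rfloor}$.
\end{proposition}
\proof
Apply Proposition~\ref{prop:chain} to the elements of Lemma~\ref{lem:cycles}, with $k_0=d$ and $k_j=d-j-2$ for $1\leq j\leq d-5$. Each of the two orbits contains the neighbour labelled $j+3$, which is moved by $t_{j+1}$. Finally, $\prod_j(k_j-1)=(d-1)(d-4)!\geq(d-3)!$.
\qed

Next we translate the girth into a statement about two copies of $\Alt(d)$.

\begin{lemma}\label{lem:pair}
There are subgroups $X,Y\leqslant G$, each identified with $\Alt(\Delta\cup\{*\})$, whose subgroups $\Alt(\Delta)$ are the same subgroup $Z$ of $G$, with the same identification. Moreover, if $1\leq s<g/4$, then no product of $2s$ factors taken alternately from $X\setminus Z$ and $Y\setminus Z$ is trivial.
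\end{lemma}
\proof
In case (I), let $\pi$ be the path $(u,v)$, and put $X=X_u$, $Y=X_v$ and $Z=(X_u)_v$. In case (II), let $\pi$ be a $2$-arc $(u,v,w)$, and put $X=X_u$, $Y=X_w$ and $Z=Z_v$. The identifications can be made to agree on $Z$ because $\Aut(Z)=\Sym(\Delta)$. Elements of $X\setminus Z$ fix the first vertex of $\pi$ and move the second. Elements of $Y\setminus Z$ fix the last vertex and move the one before it.

Suppose that an alternating product $z_{2s}\cdots z_1$ is trivial. Put $h_0=1$ and $h_i=z_ih_{i-1}$. The paths $\pi^{h_{i-1}}$ and $\pi^{h_i}$ have a common end and leave it along different edges. This end is alternately the image of the first and of the last vertex of $\pi$. As $h_{2s}=1$, the paths $\pi^{h_0},\dots,\pi^{h_{2s-1}}$ join up to form a closed walk without backtracking, of length at most $4s$. Hence $g\leq4s$.
\qed

\section{Groups of order less than $2^{d^2/100}$}\label{sec:small}

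Let $X$, $Y$ and $Z$ be as in Lemma~\ref{lem:pair}. Let $a\in X$ and $b\in Y$ be the elements identified with the $3$-cycle $(*,1,2)$, and put $h=(ab)^6$. We first show that $h$ acts trivially on every small set.

\begin{lemma}\label{lem:six}
Suppose that $G$ acts on a set $\Omega$, and that every orbit of $X$ and of $Y$ is trivial or natural. Then $h$ fixes $\Omega$ pointwise.
\end{lemma}
\proof
Each nontrivial $Z$-orbit $O$ is a copy of $\Delta$, and we write $i_O$ for its point corresponding to $i$. There are points $x_O$ and $y_O$, fixed by $Z$, such that $O\cup\{x_O\}$ is an $X$-orbit and $O\cup\{y_O\}$ is a $Y$-orbit. All nontrivial orbits of $X$ and $Y$ arise in this way, and the maps $O\mapsto x_O$ and $O\mapsto y_O$ are injective. On $\Omega$ we have
\[
a=\prod_O(x_O,1_O,2_O),\qquad b=\prod_O(y_O,1_O,2_O).
\]
Thus $ab$ maps $x_O$ to $2_O$ and $1_O$ to $y_O$, and its nontrivial cycles are as follows:
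\begin{itemize}
\item $(x_O,2_O,1_{O'})$, whenever $x_O=y_{O'}$;
\item $(x_O,2_O)$, whenever $x_O$ is not of the form $y_{O'}$;
\item $(y_O,1_O)$, whenever $y_O$ is not of the form $x_{O'}$.
\end{itemize}
Hence $(ab)^6$ acts trivially.
\qed

For the rest of this section, assume that $d$ is sufficiently large and that
\begin{equation}\label{eq:small}
|G|<2^{d^2/100}.
\end{equation}
Put $k=\lfloor d/4\rfloor$.

\begin{lemma}\label{lem:N}
There is a normal subgroup $N$ of $G$ such that $h\in N$ and no composition factor of $N$ contains $\Alt(k)$.
\end{lemma}
\proof
Fix a chief series of $G$. Call a factor $F$ of it \emph{large} if $F\cong\Alt(m)^j$ with $m\geq k$. Let $N$ be the intersection of the centralisers in $G$ of the large factors, with $N=G$ if there are none.

For a large factor $F$, the group $G/\C_G(F)$ embeds in $\Aut(F)=\Sym(m)\wr\Sym(j)$, and so acts faithfully on $jm$ points. By (\ref{eq:small}), $jm\leq\log_2|F|<\binom d2$. Lemmas~\ref{lem:facts}(a) and~\ref{lem:six} now give $h\in\C_G(F)$. Hence $h\in N$.

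Intersecting the chief series with $N$ gives a normal series of $N$ whose nontrivial factors are $G$-isomorphic to factors of the chief series. None of these is large, since a large factor does not centralise itself. The result follows from (\ref{eq:small}) and Lemma~\ref{lem:facts}(c).
\qed

Choose disjoint subsets $\Delta_1$ and $\Delta_2$ of $\Delta$ of size $k+1$, with $2\in\Delta_1$ and $1\in\Delta_2$. Let $K_i=\Alt(\Delta_i)\leqslant Z$. Say that a group $R$ on which $K_1\times K_2$ acts is \emph{good} if
\[
H^1(K_1,R)\mbox{ and }H^1(K_2,R)\mbox{ are trivial},\qquad\mbox{and}\qquad R=\C_R(K_1)\,\C_R(K_2).
\]
Here $R$ may be nonabelian. The set $H^1(K_i,R)$ is trivial if and only if all complements to $R$ in $R\rtimes K_i$ are conjugate.

\begin{lemma}\label{lem:good}
\begin{itemize}
\item[(a)] If $M$ is a $(K_1\times K_2)$-invariant normal subgroup of $R$, and $M$ and $R/M$ are good, then $R$ is good.
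\item[(b)] Let $T$ be a group not containing $\Alt(k)$. Let $\Lambda$ be a set on which $K_1\times K_2$ acts either trivially, or with $\Delta_1$ and $\Delta_2$ as its only nontrivial orbits. Then $T^\Lambda$, with the action that permutes coordinates, is good.
\end{itemize}
\end{lemma}
\proof
(a) For $K\in\{K_1,K_2\}$ there is an exact sequence of pointed sets \cite[Chapter I, \S5.5]{Serre}
\[
\C_R(K)\to\C_{R/M}(K)\to H^1(K,M)\to H^1(K,R)\to H^1(K,R/M).
\]
So $H^1(K,R)$ is trivial and $\C_R(K)$ maps onto $\C_{R/M}(K)$. Therefore
\[
R=\C_R(K_1)\,M\,\C_R(K_2)=\C_R(K_1)\,\C_M(K_1)\,\C_M(K_2)\,\C_R(K_2)=\C_R(K_1)\,\C_R(K_2).
\]

(b) Coordinates outside $\Delta_1$ are centralised by $K_1$, and coordinates in $\Delta_1$ are centralised by $K_2$. This gives the factorisation.

Let $K\in\{K_1,K_2\}$, and let $\widetilde K$ be a complement to $T^\Lambda$ in $T^\Lambda\rtimes K$. Consider the usual imprimitive action on $T\times\Lambda$. The stabiliser in $\widetilde K$ of a block $T\times\{\lambda\}$ is isomorphic to $\Alt(k)$ or $\Alt(k+1)$. It acts on that block through a homomorphism to $T$, which must be trivial. Hence each $\widetilde K$-orbit meets each block at most once, and so $\widetilde K$ preserves a set meeting each block exactly once. The group $T^\Lambda$ is transitive on such sets, and the stabiliser of $\{1\}\times\Lambda$ in $T^\Lambda\rtimes K$ is $K$. Thus $\widetilde K$ is conjugate to $K$.
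\qed

\begin{lemma}\label{lem:commute}
For every $y\in N$, the subgroups $K_1^y$ and $K_2$ commute.
\end{lemma}
\proof
We show that $N$ is good. Take a subnormal series of $N$ consisting of $X$-invariant subgroups, with as many nontrivial factors as possible. By Lemma~\ref{lem:good}(a) it suffices to show that each factor $F$ is good. Now $F$ has no proper nontrivial $X$-invariant normal subgroup, so there are two cases.

Suppose first that $F$ is an irreducible module for $X$ over $\GF(p)$. Its dimension is less than $d^2/100$ by (\ref{eq:small}), so $F$ is trivial or the fully deleted module, by Lemma~\ref{lem:facts}(b). If $p$ does not divide $d$, the fully deleted module is $\GF(p)^d$ modulo the constant vectors, and it restricts to the permutation module for $\Alt(d-1)$. If $p$ divides $d$, it consists of the vectors of coordinate sum zero modulo the constant vectors, and it restricts to the permutation module for $\Alt(d-2)$. (In each case, choose the representative whose last coordinate is zero.) Since $K_1\times K_2$ fixes at least two letters, Lemma~\ref{lem:good}(b) applies with $T$ cyclic of order $p$.

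Otherwise $F=T^j$, where $T$ is nonabelian simple and $X$ is transitive on the $j$ simple direct factors. By (\ref{eq:small}) and Lemma~\ref{lem:facts}(a), either $j=1$, or $j=d$ and this action is natural. The normaliser in $X$ of a simple factor is thus $\Alt(d)$ or $\Alt(d-1)$. It centralises that factor, because $\Out(T)$ is soluble and $T$ does not contain $\Alt(k)$. So, after identifying the simple factors by means of elements of $X$, the group $X$ acts on $F$ by permuting coordinates. Again Lemma~\ref{lem:good}(b) applies.

Thus $N$ is good, and $y=y_1y_2$ with $y_i\in\C_N(K_i)$. Then $K_1^y=K_1^{y_2}$ commutes with $K_2^{y_2}=K_2$.
\qed

\begin{proposition}\label{prop:quadratic}
If $d$ is sufficiently large and $g\geq89$, then $|G|\geq2^{d^2/100}$.
\end{proposition}
\proof
Suppose that (\ref{eq:small}) holds. Choose $z_1\in K_1$ moving the letter $2$, and $z_2\in K_2$ moving the letter $1$. By Lemmas~\ref{lem:N} and~\ref{lem:commute}, $z_1^h$ commutes with $z_2$. Write
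\[
z_1^h=b^{-1}wb,\qquad\mbox{where}\qquad w=(a^{-1}b^{-1})^5\,(a^{-1}z_1a)\,(ba)^5.
\]
Then $w$ commutes with $y=bz_2b^{-1}$. Since $a^{-1}$ maps $*$ to $2$, the element $a^{-1}z_1a$ moves $*$, and so lies in $X\setminus Z$. Since $b$ maps $*$ to $1$, we have similarly $y\in Y\setminus Z$. Hence $w$ is an alternating product of $21$ factors, beginning and ending in $X\setminus Z$. So the trivial element $w^{-1}y^{-1}wy$ is an alternating product of $44$ factors. This contradicts Lemma~\ref{lem:pair} with $s=22$.
\qed

\section{Other local actions}\label{sec:classical}

The classification of $2$-transitive groups \cite[Tables 7.3 and 7.4]{Cameron} has the following consequence. There is an absolute constant $C_0$ such that a $2$-transitive group $L$ of degree $d$ satisfies $|L|\leq d^{C_0}$, or contains $\Alt(d)$ with $d\geq9$, or is as in Table~\ref{tab}. In the table, $V=\GF(q)^m$ with $m\geq32$ and $q=p^f$, and $L_0$ is the stabiliser of a point. In each line $|L|\leq q^{2m^2}$.

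\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
Line & $L^\infty$ & Points & $\widehat S$\\
\hline
1 & $\PSL(V)$ & $1$-spaces of $V$ & $\SL(m-1,q)$\\
2 & $\Sp(V)$, $q=2$ & quadratic forms of one type & $\Omega^\pm(m,2)$\\
3 & $V\rtimes\SL(V)$ & vectors of $V$ & $\SL(m,q)$\\
4 & $V\rtimes\Sp(V)$ & vectors of $V$ & $\Sp(m,q)$\\
\hline
\end{tabular}
\end{center}
\caption{The $2$-transitive groups of large dimension}\label{tab}
\end{table}

The group $L_0$ has exactly one nonabelian composition factor, namely $S=\widehat S/{\bf Z}(\widehat S)$. So $L_0/\Rad(L_0)$ is almost simple with socle $S$. The abelian composition factors of $L_0$ have orders dividing $2pf(q-1)$. Let $W$ be the natural module for $\widehat S$. In lines 2--4 we have $L_0^\infty=\widehat S$ and $W=V$. In line 1 we identify $L_0^\infty$ with the stabiliser in $\SL(V)$ of a vector $x\neq0$; it induces $\widehat S$ on $W=V/\la x\ra$.

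Throughout this section, $\Ga$ is a connected $(G,2)$-arc transitive graph of order $n$ and girth $g\geq 9$, with local action $L$ as in Table~\ref{tab}, and $\{u,v\}$ is an edge. By Zsigmondy's theorem there is a prime $r$ modulo which $p$ has order $8f$. Then $r$ does not divide $2pf(q-1)$. Hence, by Theorem~\ref{thm:weiss}, $r$ divides neither $|\Rad(L_0)|$ nor $|G_{uv}^{[1]}|$.

\begin{lemma}\label{lem:lift}
Let $K$ be an $r$-subgroup of $G_v$. Then $\C_{G_v}(K)$ induces on $\Ga(v)$ a group containing the centraliser of $K^{\Ga(v)}$ in $L^\infty$.
\end{lemma}
\proof
The group $G_v^{[1]}/G_{uv}^{[1]}$ is isomorphic to a normal subgroup of $L_0$. So $R=\Rad(G_v^{[1]})$ has order prime to $r$, and $G_v^{[1]}/R$ is trivial or almost simple with socle $S$. Let $D$ be the centraliser in $G_v$ of the socle of $G_v^{[1]}/R$. Then $D$ is normal in $G_v$ and $D\cap G_v^{[1]}=R$. Also $G_v/DG_v^{[1]}$ is a section of $\Out(S)$, and so is soluble. Thus $D/R\cong D^{\Ga(v)}$, and $D^{\Ga(v)}$ contains $L^\infty$. As $|K|$ and $|R|$ are coprime, $\C_D(K)$ maps onto $\C_{D/R}(K)$.
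\qed

Put $J=\lfloor m/16\rfloor$. Since $r$ does not divide $|{\bf Z}(\widehat S)|$, commuting elements of order $r$ in $S$ lift uniquely to commuting elements of order $r$ in $\widehat S$. Call a sequence $\tau_1,\dots,\tau_J$ of commuting elements of order $r$ in $S$ \emph{standard} if, for each $j$, the common fixed space in $W$ of the lifts of $\tau_1,\dots,\tau_j$ has codimension $8j$.

Standard sequences exist. Indeed, each of $\SL(8,q)$, $\Sp(8,q)$ and (for $q=2$) $\Omega^-(8,2)$ contains an irreducible element of order $r$, and $\widehat S$ contains the direct product of $J$ copies of one of these groups, acting on independent $8$-spaces. Every automorphism of $S$ is induced by a semilinear map, possibly composed with the inverse transpose in the linear case. So, by Maschke's theorem, automorphisms of $S$ map standard sequences to standard sequences.

\begin{lemma}\label{lem:standard}
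There are commuting elements $t_1,\dots,t_J$ of order $r$ in $G_{uv}^\infty$ that induce standard sequences in $S$ at both $u$ and $v$.
\end{lemma}
\proof
The actions on $\Ga(u)$ and $\Ga(v)$, taken modulo $\Rad(L_0)$, give a homomorphism $G_{uv}^\infty\to S\times S$ that is onto each factor. Its kernel has order prime to $r$. Its image is $S\times S$ or the graph of an automorphism of $S$, and in both cases contains $\{(\tau,\tau^\theta)\mid\tau\in S\}$ for some $\theta\in\Aut(S)$. Take a standard sequence $(\tau_j)$, and lift the elementary abelian $r$-group generated by the elements $(\tau_j,\tau_j^\theta)$, using Sylow's theorem.
\qed

\begin{proposition}\label{prop:classical}
We have $n\geq|L|^{g/3072}$.
\end{proposition}
\proof
We apply Proposition~\ref{prop:chain} to the elements of Lemma~\ref{lem:standard}. It is enough to check its hypotheses at $v$, as the argument at $u$ is the same. Regard the permutations induced on $\Ga(v)$ by the $t_i$ as elements of $L_0^\infty\leqslant\GL(V)$. For $0\leq j<J$, let $U$ be the common fixed space of $t_1,\dots,t_j$ in $V$. By Maschke's theorem, $U$ has codimension $8j\leq m/2$ and has an invariant complement. Moreover $t_{j+1}$ acts nontrivially on $U$. By Lemma~\ref{lem:lift}, the orbit $u^{(H_j)_v}$ contains the following points.
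\begin{itemize}
\item In line 1, the centraliser in $L^\infty$ contains the image of $\SL(U)$, so the orbit contains all $1$-spaces of $U$. The element $t_{j+1}$ fixes $x\in U$, so it is not a scalar on $U$, and it moves one of these $1$-spaces.
\item In lines 3 and 4, the centraliser contains the translations by $U$. So the orbit contains all vectors of $U$, and $t_{j+1}$ moves one of them.
\item In line 2, let $u$ correspond to the form $Q$, with polar form $\beta$. The space $U$ is nondegenerate and the centraliser contains $\Sp(U)$. For $w\in U$ with $Q(w)=0$, the form $Q_w=Q+\beta(\,\cdot\,,w)^2$ agrees with $Q$ on $U^\perp$ and has the same type as $Q$ on $U$. So $Q_w$ lies in the orbit. There are at least $2^{\dim U-2}$ such vectors $w$, and they span $U$. Hence $t_{j+1}$ moves one of them, and so moves $Q_w$.
\end{itemize}
We may therefore take $k_j=q^{\lceil m/2\rceil-2}$, and then $k_j-1\geq q^{m/4}$. As $J\geq m/32$ and $\lfloor(g-5)/4\rfloor\geq g/12$, we obtain $n\geq q^{m^2g/1536}\geq|L|^{g/3072}$.
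\qed

\section{Proofs of the main theorems}\label{sec:proofs}

\emph{Proof of Theorem \ref{thm:main}.}
For large $d$ and $g\geq 89$, Proposition~\ref{prop:quadratic} and Lemma~\ref{lem:types} give
\[
n=|G|/|G_v|\geq2^{d^2/100}/(d!)^2\geq2^{d^2/101}.
\]
Since $n\geq2$, the finitely many remaining values of $d$ are covered by decreasing $c$. This proves (a). Part (b) is Proposition~\ref{prop:factorial}, and the converse follows from Proposition~\ref{prop:two}.
\qed

\noindent\emph{Proof of Corollary \ref{cor:main}.}
Let $\mathcal D$ be the set of $d\geq9$ for which $\Alt(d)$ and $\Sym(d)$ are the only primitive groups of degree $d$. Cameron, Neumann and Teague \cite{CNT} proved that $\mathcal D$ has density $1$. Now apply Theorem~\ref{thm:main}.
\qed

\noindent\emph{Proof of Theorem \ref{thm:general}.}
Let $d$ be the valency and $n$ the order. If $|L|\leq d^{C_0}$, then the Moore bound gives $n\geq d^{g/6}\geq|L|^{g/(6C_0)}$. If $L$ contains $\Alt(d)$ with $d\geq9$, then $(d-3)!\geq|L|^{1/3}$, and Proposition~\ref{prop:factorial} gives $n\geq|L|^{g/36}$. The remaining groups are covered by Proposition~\ref{prop:classical}.
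\qed

\noindent\emph{Proof of Theorem \ref{thm:spectral}.}
Let $t_1$ be as in Lemma~\ref{lem:cycles}. The images of $\{u,v\}$ under $\C_G(t_1)$ form a subgraph of minimum valency at least $d-3$. Let $B$ be its vertex set, and write $|B|=\alpha n$. Since $t_1$ fixes $B$ pointwise, Theorem~\ref{thm:fixity} shows that $\alpha\to0$ as $n\to\infty$. The vector ${\bf1}_B-\alpha{\bf1}$ is orthogonal to ${\bf1}$, and its Rayleigh quotient gives
\[
\lambda_2\geq\frac{(d-3)\alpha n-d\alpha^2n}{\alpha(1-\alpha)n}=d-3-\frac{3\alpha}{1-\alpha}.
\]
The last assertion follows because $d-3>2\sqrt{d-1}$ for $d\geq9$.
\qed

\begin{remark}\label{rem:source}{\rm
The leading coefficient argument of Section~\ref{sec:examples} also answers the question on girth in \cite{DGLP}. In the notation of that paper, a cycle of length $\ell$ in $\Ga(f,\alpha)$ gives, on projecting to the first coordinate, a relation
\[
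u_{\beta_1}h_1u_{\beta_2}\cdots h_{\ell-1}u_{\beta_\ell}\in\SL(2,2).
\]
Here $u_\beta=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$, each $\beta_i$ is $\alpha$ or $\alpha+1$, and each $h_i\in\SL(2,2)$ has $(2,1)$-entry $1$. The $(1,2)$-entry of the product is a monic polynomial in $\alpha$ of degree $\ell$ over $\GF(2)$. If $\Ga(f,\alpha)$ is connected then $\alpha$ generates $\GF(2^f)$, and so the girth is at least $f$.
}\end{remark}

\end{document}
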